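# A Tight Converse for Distributed Computing with Straggling Servers under Arbitrary Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Maddah-Ali and Avestimehr asked how much communication is needed to multiply an $m\times n$ matrix by $N$ vectors, when each of $K$ servers can store a fraction $\mu$ of the matrix and only the fastest $q$ servers take part. We prove that the communication load is at least $N\frac{1-\mu}{\mu q}-o(N)$ whenever $mN=o(n)$. The storage may be any function of the matrix, linear or not, the shuffle may be interactive, and a vanishing probability of error is allowed. A linear code attains the bound for every $K$ whenever $\mu q$ is an integer. In the same regime, our converse shows that the Maddah-Ali–Niesen corner points are optimal among all codes for cache-aided linear function retrieval, with any number of users. The previous general guarantee for that problem was a factor of two.

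## I. Introduction

Coding can help a distributed computation in two ways. Repeating Map tasks lets one message serve several servers in the Shuffle phase [2]. Encoding the tasks with an erasure code lets the computation proceed without its slowest servers [3]. Li, Maddah-Ali and Avestimehr [1] combined these techniques for matrix multiplication and obtained a tradeoff between computation latency and communication load. They left the optimal tradeoff open, even up to a constant factor.

Better schemes have since appeared. Zhang and Simeone [4] improved the code of [1]. For caching with offline users, Tuninetti [5] gave a Reed–Muller code under which any $q$ users hold the storage pattern designed for exactly $q$ users. Combined with the shuffle of [2], it gives load $N\frac{1-\mu}{\mu q}$ when $\mu q$ is an integer.

The remaining question is whether any code can do better. This question is difficult even without stragglers. The exact converses for distributed computing [2], [6] and for coded caching [7], [8] assume uncoded storage. For arbitrary storage, Yu, Maddah-Ali and Avestimehr [9] determined the caching tradeoff for large libraries within a factor of two. Their bounds are exact for at most five users and in certain memory ranges, but the gap approaches two when many users each store a small fraction of the library. When the users themselves transmit, a factor of four is proved in [10]. Wan et al. [11] studied caching with linear demands, the counterpart of matrix multiplication, and inherited the factor of two.

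In this paper we prove a matching converse for arbitrary codes and any number of servers, provided that the matrix is wide, meaning $mN=o(n)$. Under the row-wise storage of [1], the width condition can be dropped.

Like the converses in [1], [9] and [10], our proof runs one scheme on many requests. We draw these requests from a random ensemble in which the inputs of each server satisfy many linear relations, and prove two inequalities about it. The first measures the effect of adding one variable to the ensemble. It adapts the cavity method of Aizenman, Sims and Starr [13], with Poisson ensembles as in the analysis of sparse codes [14]. The second shows that a new random product remains uncertain except along combinations of rows that a server has learned almost completely. Integrating the two inequalities along a suitable curve gives the exact constant.

## II. Problem Formulation

### A. System Model

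Let $\mathbb F=\mathbb F_{2^T}$. A matrix $A\in\mathbb F^{m\times n}$ is to be multiplied by $N$ input vectors in $\mathbb F^n$. Before the inputs are known, each Server $k\in\{1,\dots,K\}$ stores a string $U_k$ of at most $\mu mnT$ bits. This string is an arbitrary function of $A$.

### B. Distributed Computing Model

**Map Phase.** All servers receive the inputs and compute locally. The phase ends when the fastest $q$ servers have finished, where $\mu q\ge1$. We denote their set by $\mathcal Q$. As in [1], the latency $D(q)$ is the expected $q$th smallest finishing time. We do not restrict the local computations.

**Shuffle Phase.** The servers in $\mathcal Q$ broadcast $LmT$ bits, one at a time. The inputs and the earlier bits determine who sends the next bit. Its value may also depend on the sender's storage. We call the resulting string the *transcript*, and $L$ the *communication load*.

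**Reduce Phase.** Each server in $\mathcal Q$ is assigned $s=N/q$ inputs according to a partition that depends only on $\mathcal Q$. These inputs form the columns of a matrix $x_k\in\mathbb F^{n\times s}$. Server $k$ must output $Ax_k$ from its storage, the inputs and the transcript.

For a given $\mathcal Q$, the *error probability* is the probability that some output is wrong when $A$ and the inputs are independent and uniform.

**Definition 1.** The optimal load for wide matrices, $L^*(q)$, is the infimum of the numbers $L$ with the following property. For every $\zeta>0$, there are $m,n,T$ with $mN\le\zeta n$ and a scheme with load at most $L$ and error probability at most $\zeta$ for every $\mathcal Q$. ◇

*Remark 1.* In [1], the storage has the form $U_k=E_kA$, and messages and outputs are computed from the products of $U_k$ with the inputs. Our model also allows codes that mix columns, nonlinear codes, and interaction. □

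### C. Illustrating Example

Take $K=6$, $q=4$, $\mu=1/2$ and $N=12$. The schemes of [1] and [4] have loads $4.2$ and $3.8$, and the lower bound of [1] is $2$.

Following [5], split $A$ into six blocks of rows and regard them as the coefficients of a quadratic form in three variables. Assign each server a line in the projective plane, with no three lines concurrent. Each server stores the three coefficients of the restriction of the form to its line.

The lines of any four servers meet in six points. The values of the form at these points determine $A$, and each value is known to two of the four servers. Every message can then serve two servers, giving load $12\cdot\frac12\cdot\frac12=3$. Our converse shows that $L^*(4)=3$.

## III. Main Results

We first record the load achieved by combining [5] with [2].

**Theorem 1.** *If $\mu q$ is an integer, then $L^*(q)\le N\frac{1-\mu}{\mu q}$. For other $\mu$, the linear interpolation of these values is achievable.*

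Our main result is the converse. It depends only on the total storage of the participating servers.

**Theorem 2.** *For every integer $q\ge2$, real $r\in[1,q]$ and $\varepsilon>0$, there is $\zeta>0$ with the following property. Suppose that $q$ servers store at most $r\,mnT$ bits in total, that $mN\le\zeta n$, and that the error probability is at most $\zeta$. Then*
$$L\ge N\Big(\frac1r-\frac1q-\varepsilon\Big).$$

We prove Theorem 1 in Section IV and Theorem 2 in Section V. Taking $r=\mu q$ gives the following.

**Corollary 1.** *For every $K\ge q$, we have $L^*(q)\ge N\frac{1-\mu}{\mu q}$, with equality whenever $\mu q$ is an integer.*

*Remark 2.* If $r=\mu q$ is not an integer and $i=\lfloor r\rfloor$, the ratio of the upper bound to the lower bound is
$$1+\frac{(r-i)(i+1-r)}{(1-\mu)\,i(i+1)}\le1+\frac1{4(1-\mu)\,i(i+1)}.$$
For fixed $\mu$, this is $1+O(q^{-2})$. □

*Remark 3.* For the schemes of [1], the lower bound holds for every $m$ and every $n\ge N$. Their encoders and decoders act only on linear images of the output vectors, and for $n\ge N$ those vectors can take any values. A correct scheme therefore stays correct as $n\to\infty$, and Theorem 2 applies. □

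In cache-aided scalar linear function retrieval [11], a central sender holds $n$ files of $m$ symbols each. Each of $K$ users has a cache of $\mu mn$ symbols and requests a linear combination of the files. The load is measured in files.

**Corollary 2.** *Fix $K$ and $\mu$, and let $m/n\to0$. Under arbitrary placement and delivery, the load of linear function retrieval over $\mathbb F$ is at least $\frac{K(1-\mu)}{1+\mu K}-o(1)$.*

*Proof.* Regard the sender as one more server, which stores all of $A$ and sends every bit. Apply Theorem 2 with $N=q=K+1$ and $r=1+\mu K$. ∎

When $\mu K$ is an integer, this is the Maddah-Ali–Niesen load [7], which is achieved for linear demands in [11].

*Remark 4.* Our proof uses random linear demands, so it does not settle caching with single-file demands. It also leaves open unrestricted storage outside the regime $mN=o(n)$, including the usual caching limit in which the file size grows first. The full width condition is used only in Lemma 4. □

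## IV. Coded Scheme

Let $r=\mu q$ be an integer. Assume that $|\mathbb F|\ge K$ and that $r\binom qr$ divides $m$.

**Storage Design [5].** Choose distinct $a_1,\dots,a_K\in\mathbb F$, and let $\chi_k(z)=\sum_{i=0}^r a_k^iz_i$. Any $r+1$ or fewer of these linear forms are independent. Split $A$ into $\binom qr$ blocks of rows, and use them as the coefficients of a form $F$ of degree $q-r$ in $r+1$ variables. Server $k$ stores the restriction of $F$ to the hyperplane $\chi_k=0$. This takes $\binom{q-1}{r-1}$ blocks, a fraction $\mu$ of $A$.

For each $r$-subset $\mathcal T\subseteq\mathcal Q$, choose a nonzero point $p_{\mathcal T}$ on the hyperplanes indexed by $\mathcal T$. Every server in $\mathcal T$ knows $A_{\mathcal T}=F(p_{\mathcal T})$. The form $\prod_{k\in\mathcal Q\setminus\mathcal T}\chi_k$ is nonzero at $p_{\mathcal T}$ and vanishes at all the other chosen points. Evaluation at these $\binom qr$ points is thus surjective, and hence bijective. So the blocks $A_{\mathcal T}$ are an invertible row transformation of $A$.

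**Coded Shuffle [2], [12].** Consider each $(r+1)$-subset $\mathcal S\subseteq\mathcal Q$. For $k\in\mathcal S$, cut $A_{\mathcal S\setminus\{k\}}x_k$ into $r$ equal segments, and assign one to each other member of $\mathcal S$. Each member broadcasts the sum of its assigned segments. In each sum it receives, Server $k$ knows every term except the one it needs. It therefore recovers $Ax_k$. The load is
$$\binom q{r+1}\frac{r+1}r\cdot\frac s{\binom qr}=s\,\frac{q-r}r=N\frac{1-\mu}{\mu q}.$$
Dividing the rows between two adjacent values of $r$ gives the interpolation. This proves Theorem 1. ∎

## V. Converse

### A. Conventions

We measure entropy in *units* of $smT$ bits, the size of one server's output. With $M=n/s$, we have $H(A)=M$ and $\sum_kH(U_k)\le rM$.

Suppose that Theorem 2 fails. Then $r<q$, and there is a constant $R<q/r-1$ and a sequence of schemes such that transcripts have at most $R$ units, $m/M\to0$, and the error probability tends to zero.

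A *request* is a tuple $(x_1,\dots,x_q)$. We will generate requests at random, independently of $A$, and call all these random choices the *design*. **Every entropy is conditioned on the design.** A *view* is a function of $A$ and the design. For the transcript $X$ of a uniform request, Fano's inequality gives
$$H(Ax_k\mid X,U_k)\le\kappa,\tag{1}$$
where $\kappa\to0$ along the sequence.

The proof uses a constant $u_0\in(0,q-r)$ and two large integers $\ell$ and $B\ge\ell$. We take the limit along the sequence of schemes first, then let $B\to\infty$, and then let $\ell\to\infty$. The notation $o(1)$ refers to this iterated limit. It is uniform in the parameters $\theta\in[1,q+1]$ and $\beta\in[1/q,1/u_0]$ introduced below. Constants in $O(\cdot)$ depend only on $q$, $R$ and $u_0$. We write $h_2$ for the binary entropy function.

For a Poisson variable $J$ with mean $\lambda$, we use the standard facts
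$$\frac d{d\lambda}\mathbb Ef(J)=\mathbb E[f(J+1)-f(J)],\qquad\mathbb E[Jf(J)]=\lambda\,\mathbb Ef(J+1).\tag{2}$$
Also, each value of $J$ has probability at most $\lambda^{-1/2}$. Adding one to $J$ changes its law by $O(\lambda^{-1/2})$ in total variation, and lowering its mean by $a$ changes it by $O(a\lambda^{-1/2})$.

The first lemma is a standard property of interactive communication (cf. [15]).

**Lemma 1.** *For a transcript $X$ and a view $C$, there are numbers $\eta_k(C)\ge0$, nonincreasing as $C$ is enlarged, such that*
$$\sum_k\eta_k(C)=H(X\mid C),\qquad H(X\mid C)\ge\eta_k(C)+H(X\mid C,U_k).$$

*Proof.* Let $\eta_k(C)=\sum_iH(X_i\mathbf 1\{k\text{ sends bit }i\}\mid X_{<i},C)$. Monotonicity is immediate. The earlier bits determine the sender, so the chain rule gives the identity. For the inequality, apply the identity to $(C,U_k)$, and use $\eta_k(C,U_k)=0$ and monotonicity. ∎

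### B. One Batch of Requests

A *batch* with parameters $(b,t)$ is generated as follows.

1. Independently for each server $k$, draw a *pool* of $b_k=\ell+\mathrm{Poisson}(b)$ independent uniform matrices in $\mathbb F^{n\times s}$.
2. Draw $\mathrm{Poisson}(t)$ requests. In each request, $x_k$ is the sum of a uniformly chosen set of $\ell$ members of pool $k$. All these choices are independent.

Each request on its own is uniform, so (1) applies to it.

Let $\Pi$ be the list of transcripts of the batch, and let $Y_k$ be the list of products of $A$ with the members of pool $k$. Let $X$ be the transcript of one further request from the same pools, and let $e\in\mathbb F^{n\times s}$ be a fresh uniform matrix.

Let $W,\Sigma_1,\dots,\Sigma_q$ be views whose designs are independent of these choices, where $\Sigma_k$ includes $W$ and $U_k$. Define the following functions of $(b,t)$:
$$\begin{aligned}\Psi&=H(\Pi\mid W),&\rho&=H(X\mid\Pi,W),\\ \alpha_k&=H(Ae\mid\Pi,Y_k,\Sigma_k),&\gamma_k&=H(X\mid\Pi,Y_k,\Sigma_k).\end{aligned}$$
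By (2), $\partial_t\Psi=\rho$. We also write $\eta_k=\eta_k(\Pi,W)$, so that $\sum_k\eta_k=\rho$.

**Lemma 2.** *At $t=\theta b$, uniformly over $b\ge B$ and over the views,*
$$\partial_b\Psi+(q-1)\rho\ge\sum_k(\alpha_k+\gamma_k)-o(1).$$

*Proof.* By (2), $\partial_b\Psi$ is the sum over $k$ of the expected change in $\Psi$ when pool $k$ gains one member.

Fix $k$ and condition on the original pool sizes. Write $\Psi_0(t)$ and $\rho_0(t)$ for the resulting values of $\Psi$ and $\rho$. Use primes for quantities in the batch whose $k$th pool has one extra member $e^*$.

In the enlarged batch, the number $J$ of requests that use $e^*$ is Poisson with mean
$$\lambda=\frac{t\ell}{b_k+1}.$$
Independently of $J$, the other requests form a batch on the original pools with intensity $t-\lambda$. Denote their transcripts by $\Pi^-$.

Let $X^{(1)},X^{(2)},\dots$ be transcripts of independently chosen requests that use $e^*$, and set
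$$a_i=H(X^{(i+1)}\mid X^{(1)},\dots,X^{(i)},\Pi^-,W).$$
By exchangeability, $R\ge a_0\ge a_1\ge\dots\ge0$. The members of a pool are symmetric, so $\rho'$, $\gamma_k'$ and $\eta_k'$ are unchanged if the further request is required to use $e^*$. In particular, $\mathbb Ea_J=\rho'$. The chain rule and (2) give
$$\begin{aligned}\Psi'-\Psi_0(t-\lambda)&=\mathbb E\sum_{i<J}a_i\\&\ge\mathbb E\big[(a_0+(J-1)a_{J-1})\mathbf 1\{J\ge1\}\big]\\&=\lambda\rho'+a_0-\rho'-\mathbb E\big[(a_{J-1}-a_J)\mathbf 1\{J\ge1\}\big]\\&\ge\lambda\rho'+a_0-\rho'-R\lambda^{-1/2}.\end{aligned}\tag{3}$$
The last step bounds each Poisson probability by $\lambda^{-1/2}$ and telescopes.

We next bound $a_0$. Let $x_k$ be the input of Server $k$ in the request of $X^{(1)}$. Since $e^*$ is one of its summands, $x_k$ is uniform and independent of the design of $(\Pi^-,\Sigma_k)$. Thus $H(Ax_k\mid\Pi^-,\Sigma_k)\ge\alpha_k'$. By Lemma 1 and (1),
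$$\begin{aligned}a_0&\ge\eta_k'+H(X^{(1)}\mid\Pi^-,\Sigma_k)\\&\ge\eta_k'+H(Ax_k\mid\Pi^-,\Sigma_k)+H(X^{(1)}\mid Ax_k,\Pi^-,\Sigma_k)-\kappa\\&\ge\eta_k'+\alpha_k'+\gamma_k'-\kappa.\end{aligned}\tag{4}$$

Since $\rho_0$ is nonincreasing, $\Psi_0(t)-\Psi_0(t-\lambda)\le\lambda\rho_0(t-\lambda)$. With (3) and (4), this yields
$$\Psi'-\Psi_0(t)\ge\alpha_k'+\gamma_k'+\eta_k'-\rho'+\lambda\big(\rho'-\rho_0(t-\lambda)\big)-R\lambda^{-1/2}-\kappa.$$

Now average over the pool sizes. All entropies on the right are at most $\max\{R,1\}$. For fixed $\ell$ and $b\to\infty$, Poisson concentration and the total variation estimates above give the following.

- The mean of each primed quantity on the right differs from its unprimed version by a vanishing amount.
- We have $\mathbb E|\lambda-\theta\ell|\to0$ and $\mathbb E\rho_0(t-\lambda)-\rho\to0$. Hence the mean of $\lambda(\rho'-\rho_0(t-\lambda))$ vanishes.
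- By Jensen's inequality, $\mathbb E\lambda^{-1/2}\le\sqrt{(b+\ell+1)/(b\ell)}\to\ell^{-1/2}$.

The expected change in $\Psi$ is therefore at least $\alpha_k+\gamma_k+\eta_k-\rho-o(1)$. Summing over $k$ proves the lemma. ∎

### C. Many Batches

Define the measure
$$\nu(db)=\frac{db}{b^2\ln B}\quad\text{on }[B,B^2].$$
It satisfies $\int b\,\nu(db)=1$, and its total mass satisfies $|\nu|\le1/B$.

Draw $\mathrm{Poisson}(\beta M|\nu|)$ independent batches. Each has parameters $(b,\theta b)$, with its own $b$ drawn from $\nu/|\nu|$. Thus each server has about $\beta M$ pool members, and there are $\beta\theta M$ requests on average.

From now on, $W$ is the list of all transcripts of these batches. The view $\Sigma_k$ consists of $W$, $U_k$ and the lists $Y_k$ of all these batches. Set
$$v(\beta,\theta)=\frac{H(A\mid W)}M,\qquad g_k(\beta,\theta)=\frac{H(A\mid\Sigma_k)}M.$$

Apply the notation of Section V-B to one additional independent batch with parameters $(b,\theta b)$, and define
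$$\begin{aligned}\Delta_0&=\int H(\Pi\mid W)\,\nu(db),&\bar\rho&=\int\rho\,b\,\nu(db),\\ \Delta_k&=\int H(\Pi,Y_k\mid\Sigma_k)\,\nu(db),&\bar\gamma_k&=\int\gamma_k\,b\,\nu(db).\end{aligned}$$
All four quantities are nonnegative and $O(1)$. Increasing $\beta$ adds batches, while increasing $\theta$ adds requests to each existing batch at rate $b$. Hence (2) gives
$$\partial_\beta v=-\Delta_0,\quad\partial_\theta v=-\beta\bar\rho,\quad\partial_\beta g_k=-\Delta_k,\quad\partial_\theta g_k=-\beta\bar\gamma_k.\tag{5}$$

Counting transcripts gives the first of the following bounds. The second holds because $v(0,\theta)=1$ and $\Delta_0$ is nonincreasing in $\beta$:
$$v\ge1-\beta\theta R,\qquad v+\beta\Delta_0\le1.\tag{6}$$

**Lemma 3.** *We have*
$$\Delta_0+(q-1-\theta)\bar\rho\ge\sum_k\big(H(Ae\mid\Sigma_k)+\bar\gamma_k\big)-o(1).\tag{7}$$
*At $\theta=1$, we also have*
$$\sum_kg_k\ge q-r-(q-1)(1-v)-o(1).\tag{8}$$

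*Proof.* The total derivative of $\Psi(b,\theta b)$ in $b$ is $\partial_b\Psi+\theta\rho$. Since $0\le\Psi\le R\theta b$, integration by parts gives
$$\int(\partial_b\Psi+\theta\rho)\,b\,\nu(db)=\frac1{\ln B}\Big[\frac{\Psi(b,\theta b)}b\Big]_B^{B^2}+\Delta_0=\Delta_0+o(1).$$

Next, $H(Ae\mid\Sigma_k)-\alpha_k$ is nonnegative. Its mean under $\nu/|\nu|$ is the effect on an entropy in $[0,1]$ of adding one to the number of batches. That number is Poisson with mean tending to infinity, so the effect vanishes along the sequence of schemes. Since $b\le B^2$, the mean under $b\,\nu(db)$ vanishes too. Integrating Lemma 2 against $b\,\nu(db)$ now gives (7).

For (8), write
$$Mg_k=H(A\mid U_k)-H(W\mid U_k)-H(\Sigma_k\mid W,U_k).$$
The first terms sum to at least $(q-r)M$. Lemma 1 and the chain rule give
$$\sum_kH(W\mid U_k)\le(q-1)H(W)=(q-1)(1-v)M.$$
When $\theta=1$, each batch has about as many requests as a pool has members. The Appendix shows that then $H(Y_k\mid\Pi,U_k)=o(1)\,b$. Summing over batches gives $H(\Sigma_k\mid W,U_k)=o(1)M$, which proves (8). ∎

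### D. The Uncertainty of a Fresh Product

We now bound the term $H(Ae\mid\Sigma_k)$ in (7). Let $\delta=B^{-1/2}$.

**Lemma 4.** *For every $k$,*
$$H(Ae\mid\Sigma_k)\ge g_k(\beta,\theta)+\beta\Delta_k(\beta+\delta,\theta)-o(1).$$

*Proof.* Fix $k$ and $\theta$. Generate an infinite sequence of independent batches as in Section V-C, and let $O_i$ be the pair $(\Pi,Y_k)$ of batch $i$. Put
$$\Sigma^j=(U_k,O_1,\dots,O_j),\qquad f(j)=H(A\mid\Sigma^j),\qquad d(j)=H(O_{j+1}\mid\Sigma^j).$$
Both $f$ and $d$ are nonincreasing, and $|\nu|d(0)=O(1)$. If $J_\beta$ is Poisson with mean $\beta M|\nu|$, then
$$g_k(\beta,\theta)=\mathbb Ef(J_\beta)/M,\qquad\Delta_k(\beta,\theta)=|\nu|\,\mathbb Ed(J_\beta).\tag{9}$$

*Step 1: the learned rows.* Let $\xi=|\mathbb F|^{-(s+1)m}/M$. Call $w\in\mathbb F^m$ *learned by time $j$* if, for some subset $\mathcal I\subseteq\{1,\dots,j\}$, the actual value of $w^\top A$ has conditional probability at least $\xi$ given $U_k$ and $(O_i)_{i\in\mathcal I}$.

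Let $P_j$ be the span of the vectors learned by time $j$. Let $C_j$ be the view consisting of $P_j$ and the values $w^\top A$ for $w\in P_j$. By construction, $P_{j-1}\subseteq P_j$, and $C_j$ is symmetric in the first $j$ batches.

Given $\Sigma^j$, we can describe $C_j$ through a basis of at most $m$ learned vectors. For each basis vector, we specify the vector, a subset $\mathcal I$, and one of at most $1/\xi$ possible values. The logarithm of the number of descriptions is at most
$$\log_2(m+1)+m\big(j+(s+2)mT+\log_2M\big).$$
In our units, this gives
$$H(C_j\mid\Sigma^j)\le c_j,\qquad c_j:=1+j+3m+\log_2M.\tag{10}$$

*Step 2: a collision bound.* This step is the calculation behind the leftover hash lemma [16]. Let $A'$ be an independent sample from the conditional law of $A$ given $\Sigma^j$. For fixed $A$ and $A'$, the probability that $A'e=Ae$ is $|\mathbb F|^{-s\operatorname{rank}(A'-A)}$.

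Fix $A$. Except with probability at most $|\mathbb F|^m\xi$ over $A'$, every $w$ with $w^\top A'=w^\top A$ is learned by time $j$. In that case, $A'-A$ has rank at least $m-\dim P_j$. Hence
$$\Pr_{A',e}(A'e=Ae)\le|\mathbb F|^{-s(m-\dim P_j)}(1+1/M).$$
In bits, $H(Ae\mid\Sigma^j)$ is the expectation of $-\log_2\Pr_{A'}(A'e=Ae)$. Jensen's inequality over $e$ therefore yields
$$H(Ae\mid\Sigma^j)\ge1-\frac{\mathbb E\dim P_j}m-\frac2M\ge\frac{H(A\mid C_j)-2}M.\tag{11}$$
The last step holds because $C_j$ leaves at most $|\mathbb F|^{n(m-\dim P_j)}$ possibilities for $A$.

The chain rule, symmetry in the batches, and (10) also give
$$\begin{aligned}H(A\mid C_j)&\ge H(A\mid C_j,\Sigma^j)+H(O_1,\dots,O_j\mid C_j,U_k)\\&\ge f(j)-c_j+j\,H(O_j\mid C_j,\Sigma^{j-1}).\end{aligned}\tag{12}$$

*Step 3: one batch rarely changes the learned rows.* We use a leave-one-out argument of the kind familiar in learning theory [17]. Set
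$$j_0=\lceil(\beta+\delta/4)M|\nu|\rceil,\qquad h=\lceil\delta M|\nu|/4\rceil.$$
An increasing chain of subspaces of $\mathbb F^m$ changes at most $m$ times. So we can fix $j\in(j_0,j_0+h]$ with
$$\tau:=\Pr(P_j\ne P_{j-1})\le m/h.$$
Because $m/M\to0$, we have $\tau\to0$ along the sequence of schemes.

Let $E$ be the indicator that $P_j\ne P_{j-1}$. Let $\sigma$ be $R$ times the number of requests in batch $j$, plus the size of its $k$th pool. Then $O_j$ occupies at most $\sigma$ units, and $\mathbb E\sigma^2$ is bounded along the sequence.

On $\{E=0\}$ we have $C_j=C_{j-1}$. This event therefore contributes equally to $H(O_j\mid C_j,\Sigma^{j-1},E)$ and $H(O_j\mid C_{j-1},\Sigma^{j-1},E)$. The event $\{E=1\}$ contributes at most $\mathbb E[\sigma E]$ to the latter. Conditioning on $E$ costs at most $h_2(\tau)$, so
$$H(O_j\mid C_j,\Sigma^{j-1})\ge H(O_j\mid C_{j-1},\Sigma^{j-1})-h_2(\tau)-\sqrt{\tau\,\mathbb E\sigma^2}.\tag{13}$$

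The batches $j,\dots,j+h-1$ play no part in the definition of $C_{j-1}$ or $\Sigma^{j-1}$. By subadditivity and (10),
$$\begin{aligned}h\,H(O_j\mid C_{j-1},\Sigma^{j-1})&\ge H(O_j,\dots,O_{j+h-1}\mid C_{j-1},\Sigma^{j-1})\\&\ge h\,d(j_0+2h)-c_j.\end{aligned}\tag{14}$$

*Step 4: conclusion.* Far enough along the sequence, $j/h=O(\sqrt B)$ and $c_j/M=O(1/B)$. Thus $(1+j/h)c_j/M=o(1)$. Combining (11)–(14) with $j\ge\beta M|\nu|$ gives
$$H(Ae\mid\Sigma^j)\ge f(j)/M+\beta|\nu|\,d(j_0+2h)-o(1).$$
With probability tending to one, $J_\beta\le j_0$ and $J_{\beta+\delta}\ge j_0+2h$. Monotonicity and (9) then imply
$$H(Ae\mid\Sigma_k)\ge g_k(\beta+\delta,\theta)+\beta\Delta_k(\beta+\delta,\theta)-o(1).$$
Finally, $g_k(\beta+\delta,\theta)=g_k(\beta,\theta)-O(\delta)$ by (5). ∎

### E. Proof of Theorem 2

We follow the curve
$$\beta=1/u,\qquad\theta=q+1-u,\qquad u\in[u_0,q].$$
On this curve, set $V(u)=uv$ and $G(u)=u\sum_kg_k$. By (5),
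$$V'=v+\beta\Delta_0+\bar\rho,\qquad G'=\sum_k(g_k+\beta\Delta_k+\bar\gamma_k).$$
In particular, the left side of (7) equals $uV'-V-2\bar\rho$.

We first check that the shift by $\delta$ in Lemma 4 disappears on integration. Write $\theta(\beta)=q+1-1/\beta$ and $\tilde\Delta(\beta)=\Delta_k(\beta,\theta(\beta))$. Raising $\theta$ by $a$ enlarges $\Sigma_k$ and adds $ab$ requests on average to a batch with parameter $b$. It therefore raises $\Delta_k$ by at most $Ra$. Hence
$$\Delta_k(\beta+\delta,\theta(\beta))\ge\tilde\Delta(\beta+\delta)-O(\delta).$$
Since $\tilde\Delta$ is bounded, translating the variable of integration gives
$$\int_{u_0}^q\beta\big(\tilde\Delta(\beta)-\tilde\Delta(\beta+\delta)\big)\,du=\int_{1/q}^{1/u_0}\big(\tilde\Delta(\beta)-\tilde\Delta(\beta+\delta)\big)\frac{d\beta}\beta=O(\delta).$$
Thus (7) and Lemma 4 imply
$$\int_{u_0}^qG'\,du\le\int_{u_0}^q(uV'-V-2\bar\rho)\,du+o(1).$$
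Integrating by parts, and using $G(u_0)\le qu_0$ and $V\ge0$, we obtain
$$G(q)\le qV(q)-2\int_{u_0}^q(V+\bar\rho)\,du+qu_0+o(1).\tag{15}$$

To bound the integral, we rewrite (6) as
$$V\ge q+1-(1+R)\theta,\qquad V'\le1+\bar\rho.\tag{16}$$
The first bound, integrated over $\theta\in[1,r]$, gives
$$\int_{q+1-r}^qV\,du\ge(q+1)(r-1)-\tfrac12(1+R)(r^2-1).$$
The second gives $V(u)+\int_{u_0}^q\bar\rho\ge V(q)-(q-u)$. Averaging over $u\in[q-r,q+1-r]$ yields
$$\int_{q-r}^{q+1-r}V\,du+\int_{u_0}^q\bar\rho\,du\ge V(q)-r+\tfrac12.$$
Substituting both estimates into (15), we get
$$G(q)\le(q-2)V(q)+2q+1-2qr+(1+R)(r^2-1)+qu_0+o(1).\tag{17}$$

At $u=q$ we have $\theta=1$, so (8) gives
$$G(q)\ge(q-1)V(q)+q-qr-o(1).\tag{18}$$
Moreover, $V(q)\ge q-R$ by (16). Combining this with (17) and (18), we find
$$qr\le(1+R)r^2+qu_0+o(1).$$
Take the iterated limit and then let $u_0\to0$. This gives $R\ge q/r-1$, contradicting the choice of $R$. Theorem 2 follows. ∎

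## Appendix

We show that a batch with parameters $(b,b)$, where $b\ge B$, satisfies $H(Y_k\mid\Pi,U_k)=o(1)\,b$.

Let $J$ be its number of requests. Let $\Gamma$ be the $J\times b_k$ binary matrix recording which members of pool $k$ each request uses. Given the outputs $Ax_k$ of all the requests, the list $Y_k$ lies in a coset of $\ker\Gamma\otimes_{\mathbb F_2}\mathbb F^{m\times s}$. By (1),
$$H(Y_k\mid\Pi,U_k)\le\kappa b+\mathbb E\dim\ker\Gamma.$$

Condition on $b_k$ and $J$. The event $b_k<b/2$ has vanishing probability and contributes $o(1)\,b$, so assume $b_k\ge b/2$.

Consider a binary vector of relative weight $p\in[\ell^{-1/2},1-\ell^{-1/2}]$. Comparing sampling with and without replacement, a row of $\Gamma$ is orthogonal to this vector with probability at most
$$\frac{1+|1-2p|^\ell}2+\frac{\ell^2}{b_k}=\frac12+o(1).$$
At most $2^{1+b_kh_2(\ell^{-1/2})}$ vectors have relative weight outside this range. The rows are independent, so
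$$\mathbb E\big[\,|\ker\Gamma|\;\big|\;b_k,J\big]\le2^{1+b_kh_2(\ell^{-1/2})}+2^{b_k}\big(\tfrac12+o(1)\big)^J.$$
By Jensen's inequality, the conditional mean of $\dim\ker\Gamma$ is at most
$$2+b_kh_2(\ell^{-1/2})+|b_k-J|+o(1)J.$$
Since $\mathbb E|b_k-J|\le\ell+\sqrt{2b}$, the expectation of this bound is $o(1)\,b$. ∎

## References

[1] S. Li, M. A. Maddah-Ali and A. S. Avestimehr, "A unified coding framework for distributed computing with straggling servers," arXiv:1609.01690, 2016.

[2] S. Li, M. A. Maddah-Ali, Q. Yu and A. S. Avestimehr, "A fundamental tradeoff between computation and communication in distributed computing," *IEEE Trans. Inf. Theory*, 2018.

[3] K. Lee, M. Lam, R. Pedarsani, D. Papailiopoulos and K. Ramchandran, "Speeding up distributed machine learning using codes," *IEEE Trans. Inf. Theory*, 2018.

[4] J. Zhang and O. Simeone, "Improved latency-communication trade-off for map-shuffle-reduce systems with stragglers," arXiv:1808.06583, 2018.

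[5] D. Tuninetti, "Hotplug coded caching: Embedding the YMA and interference elimination schemes via Reed–Muller codes," arXiv:2611.05772, 2026.

[6] Q. Yan, M. Wigger, S. Yang and X. Tang, "A fundamental storage-communication tradeoff for distributed computing with straggling nodes," *IEEE Trans. Commun.*, 2020.

[7] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014; for its optimality under uncoded placement, K. Wan, D. Tuninetti and P. Piantanida, "On the optimality of uncoded cache placement," *Proc. IEEE ITW*, 2016.

[8] Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory*, 2018.

[9] Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," arXiv:1702.04563, 2017.

[10] H. Ghasemi and A. Ramamoorthy, "Improved lower bounds for coded caching," arXiv:1501.06003, 2015.

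[11] K. Wan, H. Sun, M. Ji, D. Tuninetti and G. Caire, "On optimal load-memory tradeoff of cache-aided scalar linear function retrieval," arXiv:2001.03577, 2020.

[12] M. Ji, G. Caire and A. F. Molisch, "Fundamental limits of caching in wireless D2D networks," *IEEE Trans. Inf. Theory*, 2016.

[13] M. Aizenman, R. Sims and S. L. Starr, "Extended variational principle for the Sherrington–Kirkpatrick spin-glass model," *Phys. Rev. B*, 2003.

[14] A. Montanari, "Tight bounds for LDPC and LDGM codes under MAP decoding," *IEEE Trans. Inf. Theory*, 2005.

[15] I. Csiszár and P. Narayan, "Secrecy capacities for multiterminal channel models," *IEEE Trans. Inf. Theory*, 2008.

[16] R. Impagliazzo, L. A. Levin and M. Luby, "Pseudo-random generation from one-way functions," *Proc. ACM STOC*, 1989.

[17] D. Haussler, N. Littlestone and M. K. Warmuth, "Predicting {0,1}-functions on randomly drawn points," *Inf. Comput.*, 1994.
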